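\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.10in]{geometry}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title{\bfseries The Harmonic Riemann Mapping Problem:\\ Nonuniqueness and Nonexistence}
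\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega\ni0$ be a Jordan domain and let $\omega$ be holomorphic in the
unit disk, with $\|\omega\|_\infty<1$. Hengartner and Schober proved in 1986
that there is a harmonic homeomorphism $f$ of the disk onto $\Omega$ with
\[
 \ol{f_{\bar z}}=\omega f_z,\qquad f(0)=0,\qquad f_z(0)>0 .
\]
We answer the uniqueness question for this theorem in the negative.
There can be infinitely many solutions, even when $\Omega$ is a quasidisk
and $\omega$ is arbitrarily small. Smooth domains and polynomial
dilatations already allow arbitrarily many. An explicit integral bound
on $\omega'$ restores uniqueness for all smooth domains.

In every dimension $n\ge3$, we show that existence fails. We construct
a tame topological ball, smooth except at one boundary point, that has no
harmonic homeomorphism onto a ball or onto any other bounded Lipschitz
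domain. The same method shows that the domain comparison principle
proposed by Iwaniec--Kovalev--Onninen for planar rings is false for
smooth shells in space.

The main tool in the plane is a reversal theorem. A small perturbation
of the data makes $f_z(0)$ turn clockwise while all boundary values of
$f$ advance counterclockwise.
\end{abstract}

\section{Introduction and main results}\label{sec:introduction}

\subsection{The Riemann mapping problem}
The harmonic Riemann mapping problem asks how much of Riemann's theorem
survives when conformal maps are replaced by harmonic homeomorphisms.
Write
\[
 \D=\{z\in\C:|z|<1\},\qquad \T=\partial\D .
\]
A sense-preserving harmonic homeomorphism of $\D$ that fixes the origin
has the form
\[
 f=h+\bar g,\qquad g'=\omega h',\qquad h(0)=g(0)=0,
\]
where $h,g,\omega$ are holomorphic, $h'\ne0$, and $|\omega|<1$.
The function $\omega$ is the \emph{dilatation} of $f$.
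For a Jordan domain $\Omega\ni0$ and $\|\omega\|_\infty<1$, let
$\Mcal(\Omega,\omega)$ be the set of such maps onto $\Omega$ with
dilatation $\omega$. They are quasiconformal, so they extend to
homeomorphisms of the closures. We call $f$ \emph{normalized} if
$f_z(0)>0$.

Hengartner and Schober \cite{HS} proved that $\Mcal(\Omega,\omega)$
always contains a normalized map. If $\omega$ is constant, an affine
change of the target reduces this to Riemann's theorem, and the map is
unique. For general $\omega$, uniqueness was proved for strictly
starlike domains by Bshouty, N.~Hengartner, and W.~Hengartner \cite{BHH};
symmetric data were treated in \cite{BHHo}. Uniqueness under boundary
normalizations goes back to Gergen and Dressel \cite{GD}.
To our knowledge, the general question for the normalization $f_z(0)>0$
has remained open. See \cite[Chapter~7]{Duren} and \cite{BL} for
background.

\subsection{Harmonic homeomorphisms in space}
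In $\R^n$ with $n\ge3$, no dilatation is prescribed, and the question is
existence. It is part of the harmonic mapping problem of Iwaniec,
Kovalev, and Onninen \cite{IKOProblem}. That problem is solved for the
spherical annuli $\A(r,1)=\{r<|x|<1\}$. A harmonic homeomorphism
$\A(r,1)\to\A(R,1)$ exists exactly when
\begin{equation}\label{eq:nitsche}
 R\le\frac{nr}{n-1+r^n}.
\end{equation}
For $n=2$ this is Nitsche's conjecture \cite{Nitsche}, proved in
\cite{IKO}. Deng, Li, Liu, and Ma \cite{DLLM} recently proved the bound
for $n\ge3$.

The simplest topological type is that of the unit ball $\B^n$.
Melas and Laugesen showed that a prescribed homeomorphism of the sphere
need not have a diffeomorphic, or even injective, harmonic extension
\cite{Melas,Laugesen}. These examples leave open the possibility that
every topological ball can be mapped onto $\B^n$ by a suitable choice
of boundary values. A ball with a radial slit is an immediate exception,
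since the slit is removable for bounded harmonic functions. The question
is of interest for domains whose closure is a closed ball and on which
the Dirichlet problem is solvable.

\subsection{Main results}
The first two theorems show that uniqueness fails in the plane and that
existence fails in space. Throughout, smooth means $C^\infty$.

\begin{theorem}[Nonuniqueness]\label{thm:nonuniqueness}
Let $0<\varepsilon<1$.
\begin{enumerate}[label=\rm(\roman*)]
\item There are a quasidisk $\Omega\ni0$ and a holomorphic function
$\omega$, continuous on $\ol\D$ with $\|\omega\|_\infty<\varepsilon$,
such that $\Mcal(\Omega,\omega)$ contains infinitely many normalized maps.
\item For every $m$, there are a smooth Jordan domain $\Omega\ni0$ and a
polynomial $\omega$ with $\|\omega\|_\infty<\varepsilon$ such that
$\Mcal(\Omega,\omega)$ contains at least $m$ normalized maps.
Each is a smooth diffeomorphism of $\ol\D$ onto $\ol\Omega$.
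\end{enumerate}
\end{theorem}

\begin{theorem}[Nonexistence]\label{thm:nonexistence}
Let $n\ge3$. There is a homeomorphism $\Phi$ of $\R^n$, which is a smooth
diffeomorphism away from one point, such that $\Omega=\Phi(\B^n)$ is
regular for the Dirichlet problem and has no harmonic homeomorphism onto
any bounded Lipschitz domain. In particular, it has none onto a ball or
onto a bounded convex domain.
\end{theorem}

To state the main planar tool, call $(\Omega,\omega)$ a \emph{smooth pair}
if $\partial\Omega$ is smooth and $\omega$ is smooth on $\ol\D$.
We then also call the maps in $\Mcal(\Omega,\omega)$ smooth.
For such a map $f$ and each $t\in\R$, there is exactly one
$f_t\in\Mcal(\Omega,\omega)$ with $f_t(1)=f(e^{it})$; see
Lemma~\ref{lem:circle}. Define the \emph{rotation function}
\begin{equation}\label{eq:Theta}
 \Theta_f(t)=\arg\frac{(f_t)_z(0)}{f_z(0)},\qquad \Theta_f(0)=0,
\end{equation}
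using the continuous branch. If $f$ is conformal, then $\Theta_f(t)=t$.

Write $\|A\|_\Bcal=\sup_\D(1-|z|^2)|A'(z)|$. Let $\Fcal$ be the class of
maps $f=h+\bar g$ with $g'=\omega h'$, $h(0)=g(0)=0$, $h'\ne0$, and
\begin{equation}\label{eq:class}
 h'(0)=1,\qquad \|\log h'\|_\Bcal<\tfrac12,\qquad \|\omega\|_\infty<k_0 .
\end{equation}
Here $k_0\in(0,\frac12]$ is the absolute constant of
Lemma~\ref{lem:univalence}. It makes every $f\in\Fcal$ a homeomorphism
onto a quasidisk.

\begin{theorem}[Reversal of rotation]\label{thm:reversal}
Let $f\in\Fcal$ be smooth, with polynomial dilatation $\omega$ and
$\Theta_f'(0)\ne0$, and let $\varepsilon>0$. There are smooth maps
$f^\nu=h^\nu+\ol{g^\nu}\in\Fcal$, with polynomial dilatations
$\omega^\nu$, such that $f^\nu\to f$ locally uniformly,
\[
 \|\log(h^\nu)'-\log h'\|_\Bcal\to0,\qquad
 \|\omega^\nu-\omega\|_\infty<\varepsilon,
\]
and $\Theta_{f^\nu}'(0)\,\Theta_f'(0)<0$.
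\end{theorem}

\subsection{Consequences and extensions}
Theorem~\ref{thm:nonuniqueness} shows that no bound on the size of
$\omega$ gives uniqueness. A bound on its variation does, regardless of
the shape of the smooth target.

\begin{theorem}[A uniqueness criterion]\label{thm:criterion}
Let $(\Omega,\omega)$ be a smooth pair. If
\begin{equation}\label{eq:criterion}
 \frac1\pi\int_\D\frac{|\omega'(z)|}{1-|\omega(z)|^2}\,\frac{\dd A(z)}{|z|}
 <\frac\pi2,
\end{equation}
then $\Mcal(\Omega,\omega)$ contains exactly one normalized map.
\end{theorem}

For $\omega=cz^m$ with $m\ge1$, the left-hand side equals
$2\operatorname{artanh}|c|$. Thus uniqueness holds for every smooth
Jordan domain when $|c|<\tanh(\pi/4)$.

The domain comparison principle \cite[Problem~1.5]{IKOProblem} concerns
a planar ring that has a harmonic homeomorphism onto a given target.
It asserts that every subring separating the same two complementary
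components has one too. Its analogue in space is false, even for round
targets.

\begin{theorem}[Failure of domain comparison]\label{thm:shells}
Let $n\ge3$ and $0<r,R<1$. There is a smooth domain
$\Omega\subset\A(r,1)$ with the following properties.
It is the image of $\A(r,1)$ under a diffeomorphism of $\R^n$, its
inclusion in $\A(r,1)$ is a homotopy equivalence, and it has no harmonic
homeomorphism onto $\A(R,1)$.
\end{theorem}

This applies in particular to all radii satisfying the Nitsche bound
\eqref{eq:nitsche}.

\begin{remark}\normalfont
We do not know whether the one singular point in
Theorem~\ref{thm:nonexistence} can be avoided. The domain in
Theorem~\ref{thm:shells} depends on $R$. We do not claim that the
constant in \eqref{eq:criterion} is sharp.
\end{remark}

\subsection{Proof strategy}
The derivative $Z=\partial_tf_t$ is harmonic, has the dilatation of $f$,
and is tangent to the boundary of the target. In terms of
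\[
 \psi=Z-\bar\omega\bar Z,
\]
positive tangency means that $\arg\psi=\arg(izh')$ on $\T$.
We read this condition backwards. First we construct $\omega$ and $Z$,
and then we use it to define $h$, and hence the target.

We perturb $\omega$ and $Z$ at $N$ widely separated frequencies, each
with relative amplitude $N^{-1/2}$. At each frequency, the two
perturbations interact and change the mean of $\arg\psi$ by an amount of
order $N^{-1}$. The total change can be made close to $\pi$, while
$Z_z(0)$ stays fixed. This reverses the rotation. The Bloch seminorm
detects only one frequency at a time, so the new map remains injective.

Three classical devices enter this construction. Tangent fields are
described by the similarity principle of Bers and Vekua \cite{Vekua}.
The perturbation of $\omega$ is kept bounded by a Rudin--Shapiro
recursion, as in Fournier's interpolation theorem \cite{Fournier}.
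Independent variables are replaced by separated frequencies, as in
Bourgain's transference argument \cite{Bourgain}.

In space, we remove a thin neighborhood of a curved arc. As its width
tends to zero, bounded harmonic maps converge to a map that is harmonic
across the arc. Injectivity confines the relevant part of the image to
a thin curved tube. The maximum principle then prevents the boundary of
the removed set from reaching the boundary of the target.

Section~\ref{sec:circle} describes the solutions for a smooth pair and
proves Theorem~\ref{thm:criterion}.
Sections~\ref{sec:reversal} and~\ref{sec:many} prove
Theorems~\ref{thm:reversal} and~\ref{thm:nonuniqueness}.
Sections~\ref{sec:needles} and~\ref{sec:shells} treat balls and shells
in space.

\section{Tangent fields and the circle of solutions}\label{sec:circle}

In this section $(\Omega,\omega)$ is a smooth pair. We use Mori's
theorem \cite[Chapter~III]{Ahlfors}: the $K$-quasiconformal
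self-maps of $\D$ fixing $0$, and their inverses, are uniformly H\"older
continuous on $\ol\D$. They therefore form a compact family for uniform
convergence.

\subsection{Regularity and tangent fields}

\begin{lemma}\label{lem:regularity}
Every $f\in\Mcal(\Omega,s\omega)$, $0\le s\le1$, is a smooth
diffeomorphism of $\ol\D$ onto $\ol\Omega$. For each $m$, the set of
these pairs $(s,f)$ is compact in $[0,1]\times C^m(\ol\D)$.
\end{lemma}

\begin{proof}
We use the following Schauder estimate. Let $m\ge0$, $0<\alpha<1$, and
let $F$ be a quasiconformal self-map of $\D$ fixing $0$, with Beltrami
coefficient $\mu\in C^{m,\alpha}(\ol\D)$ and $|\mu|\le k<1$.
Then $F$ and $F^{-1}$ are bounded in $C^{m+1,\alpha}(\ol\D)$ in terms of
$k$ and the norm of $\mu$. This follows by extending $\mu$ to the plane,
applying the interior estimates of \cite[Chapter~15]{AIM}, and using the
Kellogg--Warschawski theorem \cite[Section~3.3]{Pommerenke} on the image
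of $\D$.

Let $\varphi:\D\to\Omega$ be conformal with $\varphi(0)=0$.
It is a smooth diffeomorphism of the closures. The map
$F=f^{-1}\circ\varphi$ satisfies
\[
 F_{\bar w}=\mu F_w,\qquad
 \mu=-s\,\ol{\omega(F)}\,\ol{\varphi'}/\varphi' .
\]
Mori's theorem bounds $\mu$ in a H\"older norm. Iterating the Schauder
estimate bounds $F$ and $F^{-1}$ in every $C^m(\ol\D)$, uniformly in
$(s,f)$. Both assertions follow.
\end{proof}

Fix $f=h+\bar g\in\Mcal(\Omega,\omega)$. For a holomorphic function
$H\in C^1(\ol\D)$ with $H(0)=0$, define
\begin{equation}\label{eq:fields}
 Z=H+\ol{\int_0^z\omega\dd H},\qquad
 \psi=Z-\bar\omega\bar Z,\qquad
 V=\frac{\psi}{(1-|\omega|^2)h'} .
\end{equation}
Then $Z=h'V+\ol{\omega h'V}$, so $Z$ is the image of $V$ under the
differential of $f$. In polar coordinates,
\begin{equation}\label{eq:polar}
 Z=\re\Bigl(\frac V{iz}\Bigr)f_\theta-\im\Bigl(\frac V{iz}\Bigr)f_r
 \qquad\text{on }\T .
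\end{equation}
We call $H$ \emph{tangent} if $\psi/(izh')$ is real on $\T$, and
\emph{positive} if this quotient is positive there. By \eqref{eq:polar},
these conditions say that $Z$ is a real, or positive, multiple of
$f_\theta$ at each point of $\T$.

\begin{lemma}\label{lem:tangent}
If $H$ is tangent, then $V=c\,iz\,e^{S}$, where $c\in\R$ and $S$ is
continuous on $\ol\D$ and real on $\T$. Moreover,
\begin{equation}\label{eq:center}
 \frac{H'(0)}{h'(0)}=ic\,e^{S(0)},\qquad
 |S(0)|\le\frac1\pi\int_\D\frac{|\omega'|}{1-|\omega|^2}\,\frac{\dd A}{|z|}.
\end{equation}
In particular, a tangent $H$ with $Z(1)=0$ vanishes identically.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:fields} gives
$\psi_{\bar z}=-\ol{\omega'}\bar Z$. Hence
\[
 (1-|\omega|^2)h'V_{\bar z}
 =-\ol{\omega'}\bar Z+\omega\ol{\omega'}h'V
 =-\ol{\omega'h'V}.
\]
Thus $V_{\bar z}=\beta V$, with $\beta$ measurable and
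$|\beta|\le|\omega'|/(1-|\omega|^2)$. Set
\[
 S(z)=\frac1\pi\int_\D
 \left(\frac{\beta(\zeta)}{z-\zeta}
 +\frac{z\ol{\beta(\zeta)}}{1-z\bar\zeta}\right)\dd A(\zeta).
\]
This function is continuous on $\ol\D$, belongs to
$W^{1,2}_{\rm loc}(\D)$, and satisfies $S_{\bar z}=\beta$.
On $\T$ the two terms are conjugate, so $S$ is real there.
The bound for $S(0)$ is immediate.

By Weyl's lemma, $e^{-S}V$ is holomorphic. It vanishes at $0$, and
$e^{-S}V/(iz)$ is real on $\T$. This quotient is therefore a real
constant $c$. Finally,
$\psi=(1-|\omega(0)|^2)H'(0)z+O(|z|^2)$, which gives the first formula in
\eqref{eq:center}. If $Z(1)=0$, then $c=0$, so $Z=0$ and $H'=Z_z=0$.
\end{proof}

\subsection{The rotation function}
The next statement is of classical type; compare \cite{GD}.
We include a proof because smooth dependence is needed.

\begin{lemma}\label{lem:circle}
For each $b\in\partial\Omega$, there is exactly one
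$f\in\Mcal(\Omega,\omega)$ with $f(1)=b$. It depends smoothly on $b$ in
every $C^m(\ol\D)$.
\end{lemma}

\begin{proof}
Fix $m\ge1$ and $0<\alpha<1$. Let $X$ be the real Banach space of
holomorphic functions in $C^{m,\alpha}(\ol\D)$ that vanish at $0$.
Let $d$ and $\Pi$ be the signed distance to $\partial\Omega$ and the
nearest-point projection onto it. Near any solution, consider the smooth
map
\[
 (s,h)\longmapsto\bigl(d\circ f|_\T,\ \Pi(f(1))\bigr)
 \in C^{m,\alpha}(\T;\R)\times\partial\Omega,
 \qquad f=h+\ol{\int_0^zs\omega\dd h}.
\]
By \eqref{eq:polar}, its derivative in $h$ at a solution is, up to an
isomorphism of the range,
\begin{equation}\label{eq:linearization}
 H\longmapsto\Bigl(\im\frac V{iz}\Big|_\T,\ \re\frac{V(1)}i\Bigr),
\end{equation}
with $s\omega$ in place of $\omega$ in \eqref{eq:fields}.

Integration by parts in \eqref{eq:fields} gives
\[
 \psi=(1-|\omega|^2)H-\bar E+\bar\omega E,
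 \qquad E(z)=\int_0^z\omega'H\dd\zeta .
\]
The operator $H\mapsto E$ is compact on $X$. Thus
\eqref{eq:linearization} is a compact perturbation of the operator
obtained by replacing $V$ with $H/h'$. The latter is an isomorphism by
the Schwarz formula and Privalov's theorem. Hence
\eqref{eq:linearization} has index zero. It is injective by
Lemma~\ref{lem:tangent}, and is therefore invertible.

A map that is $C^1$-close to a diffeomorphism $\ol\D\to\ol\Omega$ and
sends $\T$ into $\partial\Omega$ is again such a diffeomorphism.
The implicit function theorem now shows that $(s,f)\mapsto(s,f(1))$ is a
local homeomorphism from the compact set of Lemma~\ref{lem:regularity}
to $[0,1]\times\partial\Omega$, with smooth local inverses.
It is consequently a finite covering. Over $s=0$ it has one sheet, by
the Riemann mapping theorem. It therefore has one sheet over $s=1$.
\end{proof}

Thus $f_t=h_t+\ol{g_t}$ and the rotation function \eqref{eq:Theta} are
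well defined and smooth.

\begin{lemma}\label{lem:rotation}
For each $f\in\Mcal(\Omega,\omega)$, there is a positive $H$.
It is smooth on $\ol\D$ and unique up to a positive factor, and
\begin{equation}\label{eq:sign}
 \operatorname{sign}\Theta_f'(0)
 =\operatorname{sign}\im\frac{H'(0)}{h'(0)} .
\end{equation}
Moreover, $\Theta_f(2\pi)=2\pi$.
\end{lemma}

\begin{proof}
Take $H=\partial_th_t|_{t=0}$. Then $Z=\partial_tf_t|_{t=0}$ is tangent
to $\partial\Omega$, and $Z(1)=f_\theta(1)$. Lemma~\ref{lem:tangent}
shows that $H$ is positive and spans the real space of tangent functions.
Differentiating \eqref{eq:Theta} gives \eqref{eq:sign}.

The function $h_t'(z)$ is continuous, $2\pi$-periodic in $t$, and nonzero
on $\R\times\ol\D$. Its winding number in $t$ is thus the same at $z=0$
and at $z=1$. Up to a positive factor, $ih_t'(1)$ is the image of the
positive tangent to $\partial\Omega$ at $f(e^{it})$ under the fixed
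orientation-preserving linear map $w\mapsto w-\ol{\omega(1)}\bar w$.
The winding number is therefore one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Apply Lemma~\ref{lem:tangent} to a positive $H$ at any solution $f_t$.
Then $c>0$, and \eqref{eq:criterion} gives $|\im S(0)|<\pi/2$. Hence
\[
 \im\frac{H'(0)}{h_t'(0)}=c\,e^{\re S(0)}\cos\bigl(\im S(0)\bigr)>0 .
\]
By Lemma~\ref{lem:rotation}, $\Theta_f$ increases strictly from $0$ to
$2\pi$ on $[0,2\pi]$. Exactly one $f_t$ with $0\le t<2\pi$ is normalized.
\end{proof}

\section{Reversal of the rotation}\label{sec:reversal}
We first record an injectivity criterion and an estimate for separated
frequencies. We then construct the perturbation on a torus and transfer
it to the circle.

\subsection{Injectivity and the Bloch seminorm}

\begin{lemma}\label{lem:univalence}
There is an absolute constant $k_0\in(0,\frac12]$ such that every map
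satisfying \eqref{eq:class} extends to a quasiconformal homeomorphism of
$\C$. If $f^\nu,f\in\Fcal$ and $f^\nu\to f$ locally uniformly in $\D$,
then the convergence is uniform on $\ol\D$.
\end{lemma}

\begin{proof}
Integrating the bound on $\|\log h'\|_\Bcal$ gives
\begin{equation}\label{eq:growth}
 |h'(z)|\le\Bigl(\frac{1+|z|}{1-|z|}\Bigr)^{1/4}.
\end{equation}
By Becker's theorem \cite{Becker}, the inequality
$(1-|z|^2)|zh''/h'|\le\frac12$ implies that $h$ extends to a
$3$-quasiconformal homeomorphism of $\C$. Quasidisks are quasiconvex,
with a constant depending only on the quasiconformality constant
\cite{GehringHag}. Thus any $w_1,w_2\in h(\D)$ are joined in $h(\D)$ by
an arc of length at most $\Lambda|w_1-w_2|$, with $\Lambda\ge1$ absolute.

Put $k_0=1/(2\Lambda)$. The derivative of $g\circ h^{-1}$ has modulus at
most $k_0$, so this function is $\frac12$-Lipschitz. By Kirszbraun's
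theorem it has a $\frac12$-Lipschitz extension $G$ to $\C$.
Then $w\mapsto w+\ol{G(w)}$ is a bi-Lipschitz homeomorphism of $\C$, and
its composition with $h$ extends $f$. The last assertion follows because
the bound \eqref{eq:growth} is integrable along radii.
\end{proof}

Give $\T^{N+1}$ its Haar probability measure and coordinates
$(z,\zeta_1,\dots,\zeta_N)$. Let $\E_j$ denote integration in
$\zeta_{j+1},\dots,\zeta_N$, and put
\[
 \Delta_0=\E_0,\qquad \Delta_j=\E_j-\E_{j-1}\quad(1\le j\le N).
\]
For a function $\Xi$ on $\T^{N+1}$ and a large integer $L$, write
\[
 [\Xi]_L(z)=\Xi\bigl(z,z^L,z^{L^2},\dots,z^{L^N}\bigr),\qquad z\in\T .
\]
For a bounded real function $\xi$ on $\T$, let $\mathcal S\xi$ be the
holomorphic function whose imaginary part is the Poisson integral of
$\xi$ and whose real part vanishes at $0$. The Schwarz lemma for a strip
gives
\begin{equation}\label{eq:strip}
 \|\mathcal S\xi\|_\Bcal\le\frac4\pi\|\xi\|_\infty .
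\end{equation}

\begin{lemma}\label{lem:bloch}
Let $\Xi$ be real and continuous on $\T^{N+1}$, with
$\|\Delta_j\Xi\|_\infty\le\eta$ for $0\le j\le N$. Then
\[
 \limsup_{L\to\infty}
 \bigl(|\mathcal S[\Xi]_L(0)|+\|\mathcal S[\Xi]_L\|_\Bcal\bigr)\le C\eta,
\]
where $C$ is absolute.
\end{lemma}

\begin{proof}
Approximate $\Xi$ uniformly within $\eta$ by a real trigonometric
polynomial. By \eqref{eq:strip}, we may assume that $\Xi$ is such a
polynomial, with $3\eta$ in place of $\eta$.

Put $A_j=\mathcal S[\Delta_j\Xi]_L$. For $j\ge1$ and large $L$, this
function is a sum of a fixed number of monomials, with fixed coefficients
and with degrees between $L^j/2$ and $C_\Xi L^j$. Hence $A_j(0)=0$ and
\[
 (1-|z|^2)|A_j'(z)|\le C_\Xi'\,x_je^{-x_j/4},\qquad x_j=L^j(1-|z|).
\]
For each $z$, at most one $x_j$ lies in $[L^{-1/3},L^{1/3}]$.
The other indices $j\ge1$ contribute $o(1)$, uniformly in $z$.
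Apply \eqref{eq:strip} to the exceptional index and to $j=0$.
Finally, $|A_0(0)|\le3\eta$.
\end{proof}

\subsection{A bounded martingale with prescribed drift}

\begin{proof}[Proof of Theorem~\ref{thm:reversal}]
Let $H$ be positive for $f$, and let $Z,\psi$ be given by
\eqref{eq:fields}. Fix $c>0$ with
\[
 3c<\min\{\varepsilon,\ k_0-\|\omega\|_\infty\}.
\]
Let $N$ be large and put $\delta=N^{-1/2}$. Constants in $O(\cdot)$
below depend only on $c$.

\smallskip
\emph{The dilatation.}
Starting from $P_0=0$ and $Q_0=c$, define on $\T^{N+1}$
\[
 P_j=P_{j-1}+\delta Q_{j-1}\zeta_j,\qquad
 Q_j=Q_{j-1}-\delta P_{j-1}\bar\zeta_j .
\]
With $R_j=|Q_j|^2-|P_j|^2$, direct expansion gives
\begin{equation}\label{eq:RS}
 \begin{aligned}
 |P_j|^2+|Q_j|^2&=c^2(1+\delta^2)^j<4c^2,\\
 R_j&=(1-\delta^2)R_{j-1}-4\delta\re\bigl(\ol{P_{j-1}}Q_{j-1}\zeta_j\bigr).
 \end{aligned}
\end{equation}
Set $b_j=\delta Q_{j-1}$ and $\omega_j=\omega(z)+P_j$. Then
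$\omega_j=\omega_{j-1}+b_j\zeta_j$ and $|\omega_j|<\frac12$.
By orthogonality and \eqref{eq:RS},
\[
 \E_0\sum_{j=1}^N|b_j|^2=\E_0|P_N|^2
 =\frac{c^2}2\bigl((1+\delta^2)^N-(1-\delta^2)^N\bigr)\ge c^2 .
\]
Choose $\lambda\in(0,\pi/c^2]$ so that $Y=\lambda\sum_j|b_j|^2$ has mean
$\pi$. For $1\le k\le j$, the recursion gives
$\Delta_kR_j=(1-\delta^2)^{j-k}\Delta_kR_k=O(\delta)$, while
$\Delta_kR_j=0$ for $k>j$. Since $|Q_j|^2-\frac12R_j$ is constant and
$N\delta^2=1$, we obtain
\begin{equation}\label{eq:Y}
 \E_0Y=\pi,\qquad \Delta_kY=O(\delta)\quad(1\le k\le N).
\end{equation}

\smallskip
\emph{The tangent field.}
Put $Z_0=Z(z)$ and $\psi_0=\psi(z)$. Suppose that $Z_{j-1}$ and
$\psi_{j-1}$ are continuous functions of $z,\zeta_1,\dots,\zeta_{j-1}$,
with $\psi_{j-1}$ nowhere zero. Choose a trigonometric polynomial $a_j$
in the same variables such that
\begin{equation}\label{eq:a}
 \Bigl|a_j-i\lambda b_j\frac{\psi_{j-1}^2}{\ol{\psi_{j-1}}}\Bigr|
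 \le\delta^2|\psi_{j-1}|,
\end{equation}
and define
\begin{equation}\label{eq:Zj}
 Z_j=Z_{j-1}+a_j\zeta_j
 +\ol{\bigl(\omega_{j-1}+\tfrac12b_j\zeta_j\bigr)a_j\zeta_j},
 \qquad
 \psi_j=Z_j-\ol{\omega_j}\,\ol{Z_j}.
\end{equation}

For the next computation, write $a,b,\zeta$ for $a_j,b_j,\zeta_j$, and
$\omega_-,Z_-,\psi_-$ for the quantities of index $j-1$. Expanding
\eqref{eq:Zj} gives
\[
 \psi_j-\psi_-=(1-|\omega_-|^2)a\zeta-\bar b\,\ol{Z_-}\,\bar\zeta
 -\omega_-a\bar b
 -\tfrac12\bar a\bar b\bar\zeta^2-\tfrac12\ol{\omega_-}ab\zeta^2
 -\tfrac12a|b|^2\zeta .
\]
Here $b=O(\delta)$, $a=O(\delta)|\psi_-|$, and $|Z_-|\le2|\psi_-|$.
Thus $x=(\psi_j-\psi_-)/\psi_-$ is $O(\delta)$. For large $N$ this shows
that $\psi_j\ne0$, so the construction continues.

Use $\log(1+x)=x-x^2/2+O(\delta^3)$ and average in $\zeta$. Since
$(1-|\omega_-|^2)\ol{Z_-}-\omega_-\psi_-=\ol{\psi_-}$, we get
\begin{equation}\label{eq:drift}
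 \begin{aligned}
 \E_{j-1}\log\frac{\psi_j}{\psi_-}
 &=-\frac{\omega_-a\bar b}{\psi_-}
 +\frac{(1-|\omega_-|^2)a\bar b\,\ol{Z_-}}{\psi_-^2}+O(\delta^3)\\
 &=\frac{a\bar b\,\ol{\psi_-}}{\psi_-^2}+O(\delta^3)
 =i\lambda|b|^2+O(\delta^3).
 \end{aligned}
\end{equation}
The last equality is \eqref{eq:a}. Define
\[
 \Xi=\sum_{j=1}^N\im\log\frac{\psi_j}{\psi_{j-1}}-\pi .
\]
This is a continuous argument of $-\psi_N/\psi_0$. By \eqref{eq:drift},
\[
 \Xi=\sum_{j=1}^NX_j+Y-\pi+O(N\delta^3),
\]
where $X_j=\Delta_j\im\log(\psi_j/\psi_{j-1})=O(\delta)$.
Since $N\delta^3=\delta$, equation \eqref{eq:Y} yields
\begin{equation}\label{eq:Xi}
 \|\Delta_k\Xi\|_\infty=O(\delta),\qquad 0\le k\le N .
\end{equation}

\smallskip
\emph{Transfer to the circle.}
Keep $N$ fixed, let $L\to\infty$, and set
\[
 \widetilde\omega=\omega+\sum_j[b_j\zeta_j]_L,\qquad
 \widetilde H=H+\sum_j[a_j\zeta_j]_L .
\]
Each monomial in the $j$th summands has degree $L^j(1+o(1))$.
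For large $L$, the added terms are therefore polynomials in $z$ divisible
by $z^2$, and they tend to zero locally uniformly in $\D$. In particular,
\[
 \widetilde H(0)=0,\qquad \widetilde H'(0)=H'(0),\qquad
 \|\widetilde\omega-\omega\|_\infty<2c .
\]
Let $\widetilde Z,\widetilde\psi$ be defined from
$\widetilde H,\widetilde\omega$ by \eqref{eq:fields}. We have
\[
 \int_0^zw^p\dd(w^q)=\frac q{p+q}z^{p+q},\qquad
 \int_0^zw^p\dd H(w)\to0\quad(p\to\infty),
\]
the second limit being uniform on $\ol\D$. Suppose that $w^q$ comes from
$a_j\zeta_j$. The factor $q/(p+q)$ tends to $1$ if $w^p$ comes from
$\omega$ or from $b_k\zeta_k$ with $k<j$. It tends to $\frac12$ if $k=j$,
and to $0$ if $k>j$. These are exactly the coefficients in
\eqref{eq:Zj}. Hence, uniformly on $\T$,
\[
 \widetilde Z=[Z_N]_L+o(1),\qquad \widetilde\psi=[\psi_N]_L+o(1).
\]
The function $\psi_N$ is bounded away from zero. Thus
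$-\widetilde\psi/\psi$ has a smooth argument
$\xi=[\Xi]_L+o(1)$ on $\T$. Put $A=\mathcal S\xi$, which is smooth on
$\ol\D$. By \eqref{eq:strip}, \eqref{eq:Xi}, and Lemma~\ref{lem:bloch},
we can choose $L=L(N)$ so that
\begin{equation}\label{eq:small}
 |A(0)|+\|A\|_\Bcal=O(\delta),\qquad
 |\widetilde\omega-\omega|\le\delta\quad\text{for }|z|\le1-\delta .
\end{equation}

\smallskip
\emph{The new map.}
Define
\[
 \widetilde h(z)=\int_0^ze^{A}\dd h,\qquad
 \widetilde f=\widetilde h+\ol{\int_0^z\widetilde\omega\dd\widetilde h}.
\]
Write $A(0)=i\tau$ and set $f^N=e^{-i\tau}\widetilde f$. The dilatation
of $f^N$ is the polynomial $e^{2i\tau}\widetilde\omega$. For large $N$,
it differs from $\omega$ by less than $3c$. By \eqref{eq:small},
$f^N\in\Fcal$ for large $N$, and the required convergence properties hold.

Lemma~\ref{lem:univalence} shows that $\widetilde f$ is injective on
$\ol\D$. It is smooth there with positive Jacobian, so its image and its
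dilatation form a smooth pair. On $\T$,
\[
 \frac{-\widetilde\psi}{iz\widetilde h'}
 =\frac{-\widetilde\psi}{\psi}\,e^{-A}\cdot\frac{\psi}{izh'}>0 .
\]
Thus $-\widetilde H$ is positive for $\widetilde f$. A rotation of the
target does not change the rotation function. By \eqref{eq:sign},
\[
 \operatorname{sign}\Theta_{f^N}'(0)
 =\operatorname{sign}\im\Bigl(-e^{-i\tau}\frac{H'(0)}{h'(0)}\Bigr)
 =-\operatorname{sign}\Theta_f'(0)
\]
for large $N$, because $\tau\to0$. The maps $f^N$ form the required
sequence.
\end{proof}

\section{Infinitely many normalized maps}\label{sec:many}
A reversal changes the derivative of the rotation function at zero.
The next lemma shows that it changes the function itself very little.

\begin{lemma}\label{lem:stability}
Let $f^\nu,f\in\Fcal$ have images $\Omega^\nu,\Omega$ and dilatations
$\omega^\nu,\omega$, and suppose that $f^\nu\to f$ locally uniformly.
\begin{enumerate}[label=\rm(\roman*)]
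\item Every sequence $F^\nu\in\Mcal(\Omega^\nu,\omega^\nu)$ has a
subsequence converging uniformly on $\ol\D$ to a member of
$\Mcal(\Omega,\omega)$.
\item If $f^\nu$ and $f$ are smooth, then $\Theta_{f^\nu}\to\Theta_f$
uniformly on $[0,2\pi]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps $\varphi^\nu=(f^\nu)^{-1}\circ F^\nu$ are $9$-quasiconformal
self-maps of $\D$ fixing $0$. By Mori's theorem, a subsequence converges
uniformly to a homeomorphism $\varphi$ of $\ol\D$.
Lemma~\ref{lem:univalence} gives $F^\nu\to f\circ\varphi$ uniformly.
The limit is a harmonic homeomorphism onto $\Omega$. Its dilatation is
$\omega$, since $\omega^\nu\to\omega$ locally uniformly. This proves (i).

For (ii), let $t_\nu\to t$ and take $F^\nu=(f^\nu)_{t_\nu}$. Every
subsequential limit sends $1$ to $f(e^{it})$, and so equals $f_t$ by
Lemma~\ref{lem:circle}. It follows that
$((f^\nu)_t)_z(0)\to(f_t)_z(0)$ uniformly in $t$. The limit is nowhere
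zero, so the continuous arguments converge uniformly as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonuniqueness}]
We may assume $\varepsilon<k_0$. We construct smooth maps $f^m\in\Fcal$,
with polynomial dilatations $\omega^m$, and numbers
$1=t_0>t_1>t_2>\cdots>0$, such that
\begin{equation}\label{eq:signs}
 (-1)^m\Theta_{f^m}'(0)>0,\qquad
 (-1)^{j-1}\Theta_{f^m}(t_j)>0\quad(1\le j\le m).
\end{equation}
Start with $f^0(z)=z$. Given $f^m$, choose $t_{m+1}\in(0,t_m)$ with
$(-1)^m\Theta_{f^m}(t_{m+1})>0$. Apply Theorem~\ref{thm:reversal}, and
take $f^{m+1}$ far along the resulting sequence. By
Lemma~\ref{lem:stability}(ii), the signs at $t_1,\dots,t_{m+1}$ persist.
The derivative at zero changes sign, so \eqref{eq:signs} holds for $m+1$.
We may also require
\begin{equation}\label{eq:summable}
 \|\omega^{m+1}-\omega^m\|_\infty
 +\|\log(h^{m+1})'-\log(h^m)'\|_\Bcal<2^{-m-2}\varepsilon .
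\end{equation}

For $1\le j<m$, the function $\Theta_{f^m}$ has a zero
$s_{m,j}\in(t_{j+1},t_j)$. Since $(f^m)_z(0)=1$, the maps
\[
 F_{m,j}=(f^m)_{s_{m,j}}
\]
are normalized. Together with $f^m$, they give $m$ normalized maps with
the same image and dilatation and with different values at $1$.
This proves (ii).

By \eqref{eq:summable}, $f^m$ converges locally uniformly to a map
$f\in\Fcal$. Its dilatation $\omega$ is a uniform limit of polynomials,
with $\|\omega\|_\infty<\varepsilon$. Its image $\Omega$ is a quasidisk
by Lemma~\ref{lem:univalence}. For each fixed $j$,
Lemma~\ref{lem:stability}(i) gives a subsequential limit
$F_j\in\Mcal(\Omega,\omega)$ of $F_{m,j}$. The number $(F_j)_z(0)$ is
nonnegative and nonzero, so $F_j$ is normalized. Moreover,
\[
 F_j(1)\in\{f(e^{it}):t_{j+1}\le t\le t_j\}.
\]
These arcs are pairwise disjoint for odd $j$. Hence
$F_1,F_3,F_5,\dots$ are distinct, which proves (i).
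\end{proof}

\section{Curved needles and nonexistence in space}\label{sec:needles}
From now on $n\ge3$, and harmonic maps are denoted by $u$.
For $c>0$, we say that a domain $D\subset\R^n$ satisfies $(E_c)$ if
$B(y,s)\setminus D$ contains a ball of radius $cs$ whenever
$y\in\partial D$ and $0<s<c$. Every bounded Lipschitz domain satisfies
$(E_c)$ for some $c$.

\subsection{Degeneration along a needle}
A \emph{needle} is a compact smooth embedded arc $\Gamma$ which, after a
similarity, ends in the arc
\begin{equation}\label{eq:needle}
 \gamma(t)=\bigl(t,\ e^{-1/t},\ e^{-1/t^2},\dots,e^{-1/t^{n-1}}\bigr),
 \qquad 0\le t\le t_*.
\end{equation}
Its \emph{tip} is the endpoint $\gamma(0)$.

\begin{lemma}\label{lem:curved}
Let $u:O\to\R^n$ be real analytic on a domain containing the tip of a
needle $\Gamma$, with $\det Du\not\equiv0$. There is a point
$p\in\Gamma\cap O$, not an endpoint, at which $\det Du\ne0$ and the image
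of $\Gamma$ has nonzero curvature.
\end{lemma}

\begin{proof}
We claim that a nonzero analytic germ $F(x_1,\dots,x_k)$ at $0$ satisfies
$|F(\gamma(t))|\ge\gamma_k(t)^M$ for some $M$ and all small $t>0$.
This is clear for $k=1$. In general, write
\[
 F=x_k^a\bigl(F_0(x_1,\dots,x_{k-1})+O(x_k)\bigr),\qquad F_0\ne0 .
\]
The claim follows by induction, since $\gamma_k$ vanishes faster than
every power of $\gamma_{k-1}$.

Thus $\det Du(\gamma(t))\ne0$ on some interval $(0,t_1)$. If the
curvature of $u\circ\gamma$ vanished throughout this interval, the curve
would lie in a line. Then $\ell\circ u\circ\gamma=0$ for a nonconstant
affine function $\ell$. The claim would give $\ell\circ u\equiv0$,
contrary to $\det Du\not\equiv0$.
\end{proof}

\begin{lemma}\label{lem:needle}
Let $O$ be a domain containing the tip of a needle $\Gamma$, and let
$c>0$. Let $\Omega_j$ be domains disjoint from $\Gamma$, such that each
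compact subset of $O\setminus\Gamma$ lies in $\Omega_j$ for large $j$.
Let $u_j:\Omega_j\to D_j$ be uniformly bounded harmonic homeomorphisms
onto domains satisfying $(E_c)$. Then a subsequence converges locally
uniformly on $O\setminus\Gamma$ to a map $u$ that extends harmonically to
$O$, and
\[
 \det Du\equiv0 .
\]
\end{lemma}

\begin{proof}
A subsequence converges locally in $C^1$ to a bounded harmonic map on
$O\setminus\Gamma$. A smooth arc is polar when $n\ge3$, so the limit
extends harmonically to $O$ \cite[Chapter~5]{AG}.
Suppose that $\det Du\not\equiv0$. Take $p$ from
Lemma~\ref{lem:curved}, and put $q=u(p)$.

Choose orthonormal coordinates centered at $q$ in which the image of
$\Gamma$ near $p$ is a graph $y_k=c_k(y_1)$, $2\le k\le n$, with
$c_k(0)=c_k'(0)=0$ and $c_2''(0)>0$. The function
\[
 \phi(y)=M\Bigl(c_2(y_1)-y_2+\sum_{k=2}^n\bigl(y_k-c_k(y_1)\bigr)^2\Bigr)
\]
vanishes on this graph. For large $M$, it satisfies $D^2\phi\ge2I$ near
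$q$. Put $d(x)=\dist(x,\Gamma)$. Choose a ball $U$ centered at $p$ so
small that, on the concentric ball of twice the radius, $u$ is a
diffeomorphism, these properties of $\phi$ hold on the image, and $d^2$
is smooth with $\Delta d^2\ge2$.

The inverse function theorem and the $C^1$ convergence give the following
covering property. If $U'\subset U\setminus\Gamma$ is open and
$K\subset u(U')$ is compact, then
\begin{equation}\label{eq:cover}
 K\subset u_j(U'\cap\Omega_j)\qquad\text{for large }j .
\end{equation}
Fix $0<s<c$ with $B(q,3s)\subset u(U)$, and put $B=B(q,s)$.
By \eqref{eq:cover}, the set $\ol B(q,2s)\setminus D_j$ lies in an
arbitrarily thin neighborhood of a smooth curve when $j$ is large.
It then contains no ball of radius $cs$. Condition $(E_c)$ shows that
$\partial D_j$ misses $\ol B$. Since $D_j$ meets $B$, we have
$\ol B\subset D_j$. In particular,
\begin{equation}\label{eq:proper}
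 u_j^{-1}(\ol B)\text{ is a compact subset of }\Omega_j .
\end{equation}

For small $\rho>0$, set
\[
 T_\rho=\{x\in U:d(x)<\rho\},\qquad G=T_\rho\cap u_j^{-1}(B).
\]
Below, $C$ is independent of $\rho$ and $j$, and $j$ is large in terms of
$\rho$. Apply \eqref{eq:cover} with $K=\ol B\setminus u(T_{2\rho})$ and
$U'=\{x\in U:d(x)>\rho\}$. Since $u_j$ is injective, no point of $\ol G$
is mapped into $K$. Hence $u_j(\ol G)\subset u(T_{2\rho})$, and
\begin{equation}\label{eq:thin}
 |\phi\circ u_j|\le C\rho\qquad\text{on }\ol G .
\end{equation}

Let $x_0\in\Omega_j$ satisfy $|x_0-p|<\rho$, and suppose that
$y_0=u_j(x_0)$ satisfies $|y_0-q|<s/2$. Then $x_0\in G$. Define
\[
 W(x)=\phi(u_j(x))-|u_j(x)-y_0|^2+n\,d(x)^2-|x-p|^2 .
\]
The first two terms form a convex function of $u_j$, and the last two
have nonnegative Laplacian. Thus $W$ is subharmonic on $G$. It is
continuous on $\ol G$ by \eqref{eq:proper}, so there is $x_1\in\partial G$
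with $W(x_1)\ge W(x_0)$. By \eqref{eq:thin},
\[
 |u_j(x_1)-y_0|^2+|x_1-p|^2\le C\rho .
\]
For small $\rho$, this excludes both $x_1\in\partial U$ and
$u_j(x_1)\in\partial B$. Therefore $d(x_1)=\rho$, and
$|u_j(x_1)-u(x_1)|\le\rho$ for large $j$. It follows that
$|y_0-q|\le C\sqrt\rho$. Fixing $\rho$ small enough, we have proved
\begin{equation}\label{eq:gap}
 |u_j(x_0)-q|<\frac s2\quad\Longrightarrow\quad|u_j(x_0)-q|<\frac s4
 \qquad\bigl(x_0\in\Omega_j\cap B(p,\rho)\bigr).
\end{equation}

Finally, fix $x'\in B(p,\rho)\setminus\Gamma$ with $|u(x')-q|<s/4$.
For large $j$, we have $x'\in\Omega_j$ and $|u_j(x')-q|<s/4$.
Since $p\notin\Omega_j$, the segment from $x'$ to $p$ has a first point
on $\partial\Omega_j$. By continuity and \eqref{eq:gap}, $u_j$ stays in
$B$ up to that point. This contradicts \eqref{eq:proper}.
\end{proof}

\subsection{Construction of the ball}
Let $\Omega_0$ be a smooth domain. Let $\Gamma$ be a needle that starts
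transversally on $\partial\Omega_0$ and otherwise lies in $\Omega_0$.
For every $\eta>0$, there is a diffeomorphism $\Phi_\eta$ of $\R^n$,
supported in the $\eta$-neighborhood of $\Gamma$, with
\begin{equation}\label{eq:drill}
 \Phi_\eta(\Omega_0)\subset\Omega_0\setminus\Gamma .
\end{equation}
Indeed, choose tubular coordinates $(\tau,y)$ in which
$\Gamma=[0,1]\times\{0\}$ and $\Omega_0=\{\tau>0\}$. Take the time-two
flow of $\chi\partial_\tau$, where $\chi\ge0$ has small support and equals
one near $\Gamma$. We call $\Phi_\eta$ a \emph{drilling} of width $\eta$.

\begin{proof}[Proof of Theorem~\ref{thm:nonexistence}]
Choose balls $B_m$, $m\ge1$, with disjoint closures and with boundaries
orthogonal to $\partial\B^n$. Require them to miss $\ol B(0,\frac12)$ and
to shrink to a point $x_*\in\partial\B^n$ outside their closures.
In $B_m$, choose a needle $\Gamma_m$ for $\B^n$ as above. The set
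\[
 O_m=\B^n\setminus\bigcup_{k\ne m}\ol{B_k}
\]
is open and starlike about $0$, and it contains the tip of $\Gamma_m$.

Any choice of drillings along the $\Gamma_m$, supported in the $B_m$,
defines a homeomorphism $\Phi$ of $\R^n$. It is a smooth diffeomorphism
away from $x_*$. The domain $\Omega=\Phi(\B^n)$ lies in $\B^n$, so it has
an exterior ball at $x_*$. Hence it is regular for the Dirichlet problem.

Say that a harmonic homeomorphism $u$ of such a domain has \emph{type $m$}
if
\[
 |u|\le m,\qquad \max_{|x|\le1/2}|\det Du(x)|\ge\frac1m,\qquad
 u(\Omega)\text{ satisfies }(E_{1/m}).
\]
There is $\eta_m>0$ such that no map of type $m$ exists when the $m$th
drilling has width at most $\eta_m$, whatever the other drillings are.
Otherwise, Lemma~\ref{lem:needle} with $O=O_m$ would give a limit whose
Jacobian vanishes identically but has modulus at least $1/m$ at some
point.

Choose each drilling with width at most $\eta_m$. The resulting domain
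has no harmonic homeomorphism of any type. On the other hand, the
Jacobian of a harmonic homeomorphism cannot vanish on a ball, by
invariance of domain and Sard's theorem. Any harmonic homeomorphism onto
a bounded Lipschitz domain would therefore have type $m$ for large $m$.
This proves the theorem.
\end{proof}

\section{Smooth shells and the Nitsche problem}\label{sec:shells}
For a fixed annular target, the degree prevents the limit from
degenerating. One needle is then enough.

\begin{proof}[Proof of Theorem~\ref{thm:shells}]
Put $r_1=(1+r)/2$ and $S_t=\{|x|=t\}$. Choose a needle $\Gamma$ for
$\A(r,1)$ that starts on $S_1$ and lies in $\{|x|>r_1\}$. Let $\Omega_j$
be obtained by drillings \eqref{eq:drill} supported in $\{|x|>r_1\}$,
with widths tending to zero. The inclusions
$S_{r_1}\subset\Omega_j\subset\A(r,1)$ are homotopy equivalences.

Suppose that every $\Omega_j$ has a harmonic homeomorphism $u_j$ onto
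$\A(R,1)$. Lemma~\ref{lem:needle} gives a subsequential limit $u$,
harmonic on $\A(r,1)$, with $\det Du\equiv0$. We have $|u|\ge R$.
The direction map $u/|u|$ has degree $\pm1$ on $S_{r_1}$, and hence on
every $S_t$. In particular, $u$ is not constant.

We claim that $|u|\to R$ uniformly at one of the two boundary spheres.
Let $a_0$ be the radial harmonic function equal to $1$ on $S_r$ and to
$0$ on $S_1$. After passing to a subsequence, all $u_j$ induce the same
correspondence of ends. If $|u_j|\to R$ at $S_r$, the maximum principle
for $|u_j|$ gives
\[
 |u_j|\le R+\frac{1-a_0(|x|)}{1-a_0(r_1)}\qquad\text{on }\A(r,r_1).
\]
If $|u_j|\to R$ at the drilled boundary, it gives $|u_j|\le R+a_0(|x|)$
on $\Omega_j$. Either bound passes to $u$ and proves the claim.

Since $\Delta|u|^2=2|Du|^2\not\equiv0$, there is a sphere $S_t$ on which
$|u|\not\equiv R$. By analyticity, $\{|u|=R\}\cap S_t$ has zero area, and
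so does its image. Choose $y\in S_R\setminus u(S_t)$ and a ball $B$
centered at $y$ that misses $u(S_t)$. The connected set
$B\cup B(0,R)$ misses $u(S_t)$. Thus $u|_{S_t}$ has winding number
$\pm1$ about every point of $B$.

Take a smaller ball $B'\subset B$ whose closure lies in $\{|y|>R\}$.
By the claim, there is $t'$ such that $u(S_{t'})$ lies in a ball centered
at $0$ and disjoint from $B'$. The winding number of $u|_{S_{t'}}$ about
points of $B'$ is zero. Hence $u$ maps the region between $S_t$ and
$S_{t'}$ onto a set containing $B'$. By Sard's theorem, this contradicts
$\det Du\equiv0$. Some $\Omega_j$ therefore has all the required
properties.
\end{proof}

\end{document}
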